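\documentclass[prl,nofootinbib,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{The scale-free network of a polymer at the $\theta$-point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the incompatibility graph of the contacts of a two-dimensional
$\theta$-polymer is scale-free. For the Duplantier--Saleur ring of mean length
$L$, the fraction of contacts with degree at least $d$ is
$d^{-4/3}[F(d/L^{3/7})+o(1)]$, where $F$ is continuous, positive at zero and
rapidly decaying. The power law is present in a single sample. This establishes
the degree exponent $\gamma=7/3$ and the cut-off that Kabak\c{c}\i o\u{g}lu and
Stella predicted from a model of independent contacts. For ideal chains in three
dimensions we find $\gamma=2$ in free space and $\gamma=3/2$ in a globule, with
exact amplitudes. The relation $\gamma=1/(2-c)$ to the loop exponent $c$ thus
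holds in the first two cases and fails in the third.
\end{abstract}

\maketitle

Power-law degree distributions are usually explained by the way a network grows
\cite{AB}. Another mechanism is to attach a graph to each configuration of a
critical system, so that the graph inherits its exponents from the critical
point. Such graphs are hard to analyze, because their links are as strongly
correlated as the system itself.

Kabak\c{c}\i o\u{g}lu and Stella \cite{KS} proposed an example in polymer
physics. They considered the incompatibility graph (IG), whose nodes are the
contacts of a folded chain and whose edges join contacts that form a pseudoknot
\cite{HS}. Replacing the contacts by independent arcs with span distribution
$m^{-c}$, they arrived at a degree distribution $d^{-\gamma}$ with
$\gamma=1/(2-c)$, cut off at $d\propto L^{2-c}$ for a chain of length $L$. Their
simulations supported this in the planar collapsed phase. At the $\theta$-point
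they predicted $\gamma=7/3$ in two dimensions and $\gamma=2$ in three, but left
both values untested. The number of contacts between two parts of a chain has
been estimated by percolation \cite{zip} and counting \cite{Halverson}
arguments, and recent work studies the network whose nodes are the monomers
\cite{Vergazov}. We know of no derivation of the IG degree distribution at the
$\theta$-point that accounts for the correlations.

This Letter proves the two-dimensional prediction, in cumulative form, for a
self-avoiding and self-attracting polymer. We obtain the exponent, the existence
of the amplitude and of the finite-size scaling function, and self-averaging. We
then treat three dimensions for ideal chains, including the globule, a case left
open in Ref.~\cite{KS}.

We use the standard model of the planar $\theta$-point \cite{DS}. A ring
$\omega$ is an oriented self-avoiding polygon of $|\omega|>6$ steps on the
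honeycomb lattice, with neighboring hexagon centers at unit distance. A
\emph{visit} to a hexagon is a maximal run of consecutive steps along its
boundary. Exactly one visit starts at each monomer. If $H$ distinct hexagons are
visited, the ring has weight
\begin{equation}
w(\omega)=2^{-H}=2^{-|\omega|}\,2^{|\omega|-H}.
\end{equation}
Each step thus has fugacity $1/2$, and each repeated visit gains a Boltzmann
factor $2$. Accordingly, a \emph{contact} is a hexagon visited more than once,
that is, two or three times. Two contacts $x,y$ are joined in the IG if the ring
visits them in the cyclic order $x,y,x,y$. We write $D$ for the degree of a
contact.

Let $\langle\cdot\rangle$ be the average over rings of diameter in $[N,2N)$,
counted up to translation. Let $Z_N$ be their total weight and
$L=\langle|\omega|\rangle$ their mean length. If $n_d$ is the number of contacts
with $D\ge d$, the cumulative degree distribution is
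$Q_N(d)=\langle n_d\rangle/\langle n_0\rangle$. Our main result is that
\begin{equation}
\label{main}
Q_N(d)=d^{-4/3}\left[F(d/L^{3/7})+o(1)\right]
\end{equation}
as $d,N\to\infty$ at arbitrary relative rates. The function $F$ is continuous on
$[0,\infty)$, satisfies $F(0)>0$, and decays faster than any power. We also show
that
\begin{equation}
\label{self}
\big\langle\,|n_d-Q_N(d)\,n_0|\,\big\rangle=o(\langle n_d\rangle)
\end{equation}
when $N\to\infty$ and $d/L^{3/7}\to0$, so that one large ring already displays
the power law.

Color the hexagons black or white, independently with probability $1/2$, and
orient the interfaces with black on the left. A given ring is an interface with
probability $w(\omega)$. Let $G(d,N)$ be the probability that the hexagon $0$ is
a contact with $D\ge d$ on an interface of diameter at least $N$. Let $G_*(N)$
be the probability that a fixed directed edge $e_0$ of that hexagon lies on an
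interface of diameter at least $N$. A hexagon is a contact of at most one
interface, so the lattice symmetries give
\begin{equation}
\label{dict}
\begin{split}
Z_N\langle n_d\rangle&=G(d,N)-G(d,2N),\\
Z_NL&=6\,[G_*(N)-G_*(2N)].
\end{split}
\end{equation}

We need four known facts about this percolation model. Disjoint pieces of
interface crossing an annulus are called \emph{legs}. They separate
monochromatic arms of alternating colors. Constants $C$ may change from line to
line.

(i) For $j=2,4,6$, an annulus with radii $1\le r<R$ has at least $j$ legs with
probability at most $C(r/R)^{x_j}$, where
\[
x_2=1/4,\qquad x_4=5/4,\qquad x_6=35/12 .
\]
For $j=2,4$ there is a matching lower bound \cite{SW,DGLZ,Nolin}.

(ii) The lower bound persists if the arms must land on prescribed arcs. Such
arms can be extended and joined through disjoint corridors of fixed shape, at
the cost of a constant factor \cite{Nolin}.

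(iii) After rescaling by $1/N$, the interfaces converge in law, as curves, to a
scale-invariant collection of loops \cite{CN}. Fix a grid of squares of side
$\epsilon N$. Call a hexagon (an edge) $\epsilon$-important if it has four (two)
legs to the boundary of the $3\times3$ block centered on its square. The
counting measures of important hexagons and edges, divided by $N^{3/4}$ and
$N^{7/4}$, converge jointly with the loops. Their limits $\mu^\epsilon$ and
$\tau^\epsilon$ are functions of the loops. These are Theorems 4.3 and 5.5 and
Sec.~2.3 of Ref.~\cite{GPS}, with the pure power normalizations of
Ref.~\cite{DGLZ}.

(iv) A \emph{pair of faces} at radius $R$ is a circuit around the disc of radius
$R$, made of one black and one white path, which changes color at two points on
the boundary of the disc. One interface arc joins these points through the
interior. Condition the interior colors on this arc reaching radius $r$, with
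$10<r<R/100$. The conditional laws for any two pairs of faces can be coupled so
that, except with probability $C(r/R)^\kappa$, the colorings share a circuit of
one black and one white path around the disc of radius $r$ and agree inside it.
This is the two-arm form of the coupling property of Ref.~\cite{GPS}
(Proposition 3.6 and Sec.~5.3; see also Sec.~2.2 of Ref.~\cite{Yao}). We may
take $0<\kappa\le1/2$.

By (i), two sites at distance $v\le CR$ both have $j$ legs to distance $R$ with
probability at most $Cv^{-2x_j}(v/R)^{x_j}$. Hence, for $j=2,4$, the number
$X_j$ of such sites in a disc of radius $O(R)$ satisfies
\begin{equation}
\label{second}
\mathbb E X_j^2\le CR^{4-2x_j}.
\end{equation}

Power counting in the spirit of Ref.~\cite{zip} suggests the exponent. A monomer
closes a loop of radius $R$ with probability $R^{x_2-x_4}=1/R$, and that loop
touches the rest of the chain at $R^{2-x_4}=R^{3/4}$ places. The length scale
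associated with degree $d$ is therefore
\[
s=\max(d,1)^{4/3}.
\]
We first turn this into upper and lower bounds on $G$. We then find the limit of
$G$ for $s$ of order $N$ and for $s\ll N$, and match the two.

The upper bound rests on a geometric observation. Cut the ring at the starting
points of its visits to a contact $x$. We call the two or three resulting arcs
\emph{petals}. The radius of a petal is its greatest distance from $x$, and the
\emph{range} $\rho(x)>1$ is the second largest radius. Thus $x$ has four legs to
distance $\rho(x)$. A neighbor $y$ of $x$ in the IG is visited by two different
petals of $x$, and one of these is not the largest. The same holds with $x$ and
$y$ exchanged, so
\begin{equation}
\label{geom}
|x-y|\le\min\{\rho(x),\rho(y)\}+1 .
\end{equation}
Let $\mathcal A_R$ be the event that $0$ has four legs to distance $R$. Let
$Y_R$ count the hexagons $y$ with $|y|\le2R+1$ that have four legs to distance
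$|y|-1$. If $0$ is a contact with $R\le\rho<2R$, then $\mathcal A_R$ occurs, and
$D\le Y_R$ by Eq.~(\ref{geom}). Both $\mathcal A_R$ and $Y_R$ depend only on
colors within radius $10R$.

We bound the moments of $Y_R$ by a multiscale argument like those used for
cluster volumes \cite{Kiss}. Fix $y_0=0$ and $y_1,\dots,y_k$, and put
$\delta_i=\max(1,\min_{j<i}|y_i-y_j|)$. Delete from $[1,R]$ all scales within a
factor $10$ of $1$, of $R$, or of some $|y_i-y_j|$. This removes a bounded
logarithmic length and leaves a bounded number of intervals $[a,b]$. For each
interval the points form clusters of diameter at most $a/10$, at least $10b$
apart. The number of clusters at a scale $v\in[a,b]$ is
$1+\#\{i:\delta_i>v\}$.

Suppose that $\mathcal A_R$ occurs and that $y_1,\dots,y_k$ are all counted by
$Y_R$. Then the annulus with radii $a,b$ around the first point $y$ of each
cluster has four legs. For $y=0$ this is because $b\le R$, and otherwise because
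$|y|\ge10b$. All these annuli are disjoint. By independence and (i), the
probability is at most
\[
C_k\exp\Big[-\frac54\int_1^R\big(1+\#\{i:\delta_i>v\}\big)\frac{dv}{v}\Big].
\]
Since $\delta_i\le3R$, this is at most $C_kR^{-5/4}\prod_i\delta_i^{-5/4}$.
Summing over $y_k,\dots,y_1$ in that order gives
\begin{equation}
\label{moments}
\mathbb E[Y_R^k;\mathcal A_R]\le C_kR^{-5/4}R^{3k/4}.
\end{equation}

If the ring has diameter at least $N$, two legs also run from radius $20R$ to
$N/2$. This independent event contributes a factor $C(R/N)^{1/4}$, which may be
inserted for free when $R>N/40$. By Markov's inequality, the part of $G(d,N)$
with $R\le\rho<2R$ is at most
\begin{equation}
\label{shell}
C_kN^{-1/4}R^{-1}\min\{1,(R^{3/4}/d)^k\}.
\end{equation}
We sum over $R=1,2,4,\dots$, noting that $\rho\le2N+1$ when the diameter is
below $2N$. For every $k\ge2$ we obtain
\begin{align}
G(d,N)&\le Cs^{-1}N^{-1/4},\label{upper}\\
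G(d,N)-G(d,2N)&\le C_kN^{-5/4}(N^{3/4}/d)^k.\label{cutoff}
\end{align}

For the lower bound we construct incompatible pairs. Let $C\le R\le N/C$, and
take $y$ within $R/10$ of the point $(3R/2,0)$. Color $0$ white and $y$ black.
Require four disjoint paths $B_1,W_1,B_2,W_2$, alternately black and white in
this cyclic order, each joining a neighbor of $0$ to a neighbor of $y$. Require
also a black path from $B_1$ and a white path from $W_2$ out to radius $2N$.
This pattern is obtained by joining two four-arm events and one two-arm event
through corridors of size $R$. By (ii), its probability is at least
$C^{-1}R^{-5/2}(R/N)^{1/4}$.

The black cluster of $y$ and the white cluster of $0$ are adjacent, so their
common edges form a single ring. It surrounds one of the two clusters and thus
has diameter at least $N$. The circuit $0,B_1,y,B_2$ is black except at $0$, so
the ring crosses it only at the edges $0|B_1$ and $0|B_2$. The edges $y|W_1$ and
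$y|W_2$ belong to the ring and lie on opposite sides of the circuit. The
alternation of colors puts these four edges in four different visits. Hence $0$
and $y$ are joined in the IG.

Let $Y'\le Y_R$ be the number of $y$ for which the pattern occurs, and write
$p=R^{-1}N^{-1/4}$. We have shown that $\mathbb EY'\ge C^{-1}pR^{3/4}$.
Equation~(\ref{moments}) and the two outer legs give $\mathbb P(Y'>0)\le Cp$ and
$\mathbb EY'^2\le CpR^{3/2}$. For a small constant $a$, the event
$Y'\ge aR^{3/4}$ therefore carries at least half of $\mathbb EY'$. By the
Cauchy--Schwarz inequality its probability is at least $p/C$. Taking $R$ to be a
large multiple of $s$ yields
\begin{equation}
\label{lower}
G(d,N)\ge C^{-1}s^{-1}N^{-1/4},\qquad N\ge Cs .
\end{equation}

We turn to the largest degrees and show that
\begin{equation}
\label{Phi}
N^{5/4}G(tN^{3/4},N)\to\Phi(t),\qquad t>0,
\end{equation}
with $\Phi$ continuous. Fact (iii) locates the contacts in the plane, but the
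degree depends on their order along the chain. The absence of six-leg points
lets us recover that order.

Measure distances in units of $N$. By (i), a bounded region contains the center
of a six-leg annulus with radii $\delta\ll\epsilon'$ with probability at most
$C\delta^{-2}(\delta/\epsilon')^{35/12}$, which vanishes with $\delta$. Along a
subsequence we may thus realize the convergence in (iii) almost surely, in such
a way that for each $\epsilon'$ there is a $\delta$ with no such annulus at
large $N$. The limits found below are functions of the limiting loops, so they
do not depend on the subsequence.

Finitely many rings of diameter at least $1$ meet the region, and by scale
invariance no limiting loop has diameter exactly $1$. Let $\omega_N\to\omega$ be
one of them. Parametrize by a circle so that the convergence is uniform and
$\omega$ is constant on no interval. Assign to each contact the chord of this
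circle joining the ends of its largest petal, and let $\lambda_N$ give mass
$N^{-3/4}$ to each chord. Take closed intervals $I,J$ inside open intervals
$I',J'$ with disjoint closures. We claim that, for small $\epsilon$,
\begin{equation}
\label{chords}
\begin{split}
\limsup\lambda_N(I\times J)&\le\mu^\epsilon\big(\omega(I)\cap\omega(J)\big)\\
&\le\liminf\lambda_N(I'\times J').
\end{split}
\end{equation}

A chord in $I\times J$ splits the ring into two arcs with diameters bounded
below. Its contact is therefore $\epsilon$-important for small $\epsilon$. At
large $N$ all such contacts lie in any given neighborhood of
$\omega(I)\cap\omega(J)$. This proves the first inequality.

The second holds for every $\epsilon$. Choose $\epsilon'<\epsilon/2$ smaller
than a tenth of the diameter of $\omega$ on each of the four intervals forming
$I'\setminus I$ and $J'\setminus J$. Let $z\in\omega(I)\cap\omega(J)$. At large
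$N$, uniformly in $z$, each of $\omega_N(I')$ and $\omega_N(J')$ contains a
strand that enters the disc of radius $\epsilon'$ about $z$, comes within
$\delta$ of $z$, and leaves. A third such strand would make six legs. An
$\epsilon$-important hexagon within $\delta/2$ of $z$ must then get its four
legs from these two strands. It is visited by both and by no other part of the
ring. Its largest petal does not fit in the disc, so its chord lies in
$I'\times J'$, as required.

Shrinking $I',J'$ to $I,J$ shows that Eq.~(\ref{chords}) fixes every limit point
of $\lambda_N$. Hence $\lambda_N$ converges to a measure $\lambda$, when tested
against continuous functions that vanish on sufficiently short chords.

Let $\chi_\epsilon$ be continuous and increasing, zero on $[0,\epsilon]$ and one
beyond $2\epsilon$. Let $D_\epsilon(x)$ count the IG neighbors $y$ of $x$ with
weights $\chi_\epsilon(|x-y|)$. Without six legs, the third petal of a contact
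cannot reach distance $\epsilon/2$. Contacts at distance at least $\epsilon$ are
then incompatible exactly when their chords cross. For crossing chords
$\xi,\xi'$, let $\Gamma(\xi,\xi')$ be $\chi_\epsilon$ of the least distance
between the images under $\omega$ of an end of $\xi$ and an end of $\xi'$. For
other pairs put $\Gamma=0$. This kernel is continuous and vanishes when either
chord is short. Uniformly over contacts $x$ with chord $\xi$,
\[
N^{-3/4}D_\epsilon(x)=\int\Gamma(\xi,\xi')\,\lambda(d\xi')+o(1).
\]
Take $\phi$ bounded, Lipschitz and zero near the origin, and $\psi$ continuous
with compact support. Then
\[
N^{-3/4}\sum_x\psi(x)\,\phi\big(N^{-3/4}D_\epsilon(x)\big),
\]
summed over the contacts of all the large rings, converges. Its mean converges
too, by Eq.~(\ref{second}). By translation invariance, so does
$N^{5/4}\,\mathbb E\,\phi(N^{-3/4}D_\epsilon(0))$, with the expectation
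restricted to rings of diameter at least $1$.

It remains to replace $D_\epsilon$ by $D$. By Eq.~(\ref{shell}) with $k=2$,
ranges below $\eta$ contribute $O(\eta^{1/2})$ to this quantity, with either
degree. For larger ranges we use Eq.~(\ref{moments}) with $k=1$ at radius
$\epsilon$, and four legs from $20\epsilon$ to $\eta$. The replacement then
costs $O(\epsilon^{3/4}\eta^{-5/4})$. Letting $\epsilon\to0$ and then $\eta\to0$
proves Eq.~(\ref{Phi}) at the continuity points of a nonincreasing $\Phi$. Since
$G(d,N)$ decreases with $N$, we also have
$\alpha^{-5/4}\Phi(\alpha^{-3/4}t)\le\Phi(t)$ for $\alpha>1$ at such points.
Letting $\alpha\to1$ excludes jumps. Thus $\Phi$ is continuous, and by
monotonicity the convergence is locally uniform.

The normalizations follow in a similar way. Fix $\epsilon=1/10$, so that all
edges of the large rings are important. An important edge within $\delta$ of
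these rings but not on them has four legs from $2\delta$ to $\epsilon$. By (i),
such edges have mean normalized mass $O(\delta)$. The normalized length measure
of the large rings therefore converges to the restriction of $\tau^\epsilon$ to
their limits, and its mean converges by Eq.~(\ref{second}). The mean number of
rings with diameter in $[1,2)$ per unit area converges as well, because these
counts have uniform exponential tails by the Russo--Seymour--Welsh and van den
Berg--Kesten inequalities \cite{Nolin}. Returning to lattice units and using
Eq.~(\ref{dict}),
\begin{equation}
\label{norm}
G_*(N)\sim g_*N^{-1/4},\quad Z_N\sim z_*N^{-2},\quad L\sim\ell N^{7/4}.
\end{equation}
Here $\sim$ means that the ratio tends to one. The constants are positive by (i)
and scale invariance.

We now show that a contact with $s\ll N$ is insensitive to the size of its ring.
Precisely, there are numbers $\beta(d)$ such that
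\begin{equation}
\label{mix}
N^{1/4}G(d,N)=\beta(d)+o(s^{-1})
\end{equation}
as $N/s\to\infty$, uniformly in $d\ge0$. Take $M$ large, put $r_j=M^js$, and let
$N\ge r_5/2$. We may neglect errors of order
\[
\Delta=M^{-\kappa}s^{-1}N^{-1/4}.
\]
Call a contact \emph{marked} if $D\ge d$ and $s/M\le\rho\le r_1$. By
Eq.~(\ref{shell}) with $k=2$, unmarked contacts contribute $O(\Delta)$ to $G$.

If $0$ is marked on a ring that reaches radius $r\ge r_2$, then for some dyadic
$R\le r_1$ we have $\mathcal A_R$, $Y_R\ge d$, and two legs from $20R$ to $r/2$.
Call this event $\mathcal E_r$. It depends only on colors well inside radius
$r$, and the proof of Eq.~(\ref{upper}) gives
\begin{equation}
\label{local}
\mathbb P(\mathcal E_r)\le Cs^{-1}r^{-1/4}.
\end{equation}

Reveal the colors outside radius $r_4$, and follow each entering interface until
it returns or reaches radius $r_3$. Four or more arrivals cost an extra factor
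$C(r_3/r_4)^{x_4-x_2}=C/M$. By Eq.~(\ref{local}) at $r_2$ and independence, they
contribute $O(\Delta)$ to $G$. With exactly two arrivals, the revealed hexagons
contain a pair of faces $\Theta$ at radius $r_3$ whose interior is untouched.
Reveal the whole exterior of $\Theta$. The ring through $\Theta$ consists of a
known outer arc and an unknown inner arc. The inner arc adds at most $3r_4$ to
the diameter.

Let $h(N)\le C(r_2/N)^{1/4}$ be the probability that there are exactly two
arrivals, that the outer arc has diameter at least $N$, and that the inner arc
reaches radius $r_2$. Given $\Theta$ and this last condition, let $q_\Theta$ be
the probability that $0$ is marked on the ring.

Apply (iv) with $r=r_2$. When the coupling succeeds, the two rings visit the
hexagons within radius $r_1+1$ in the same order and have the same petals of
radius at most $r_1$. By Eq.~(\ref{geom}) they agree on whether $0$ is marked,
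whatever the colors inside radius $r_2$. When it fails, those colors are still
uniform given the others, so the conditional probability of a mark is at most
$\mathbb P(\mathcal E_{r_2})$. Hence
\begin{equation}
\label{qtheta}
q_\Theta=q+O(M^{-\kappa}s^{-1}r_2^{-1/4}),
\end{equation}
where $q\le Cs^{-1}r_2^{-1/4}$ depends on neither $\Theta$ nor $N$. It follows
that
\begin{equation}
\label{sandwich}
q\,h(N)-C\Delta\le G(d,N)\le q\,h(N-3r_4)+C\Delta .
\end{equation}

The same argument, with the same radii, applies to the event that $e_0$ is on
the ring. It gives Eq.~(\ref{sandwich}) for $G_*$, with a constant $q_*$ and
error $Cs\Delta$. Comparison with Eq.~(\ref{norm}) shows that
$q_*h(N)=g_*N^{-1/4}[1+o(1)]$ as $M\to\infty$, uniformly in $d$ and $N$. In
particular $q_*\ge C^{-1}r_2^{-1/4}$, so $q/q_*\le C/s$. Therefore
\[
N^{1/4}G(d,N)=g_*q/q_*+o(s^{-1})\quad\mbox{for all }N\ge r_5 .
\]
The first term on the right does not depend on $N$, and Cauchy's criterion
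proves Eq.~(\ref{mix}).

To match the two regimes, set $N=(d/t)^{4/3}$ and let $d\to\infty$. By
Eqs.~(\ref{Phi}) and (\ref{mix}), the upper and lower limits of
$d^{4/3}\beta(d)$ differ from $t^{4/3}\Phi(t)$ by amounts that vanish with $t$.
Thus the limits
\[
B=\lim_{d\to\infty}d^{4/3}\beta(d)=\lim_{t\to0}t^{4/3}\Phi(t)
\]
exist and agree. Equations~(\ref{upper}) and (\ref{lower}) show that $B$ and
$\beta(0)$ are finite and positive. Define
\begin{equation}
\label{F}
F(\ell^{-3/7}t)=
\frac{t^{4/3}\,[\Phi(t)-2^{-5/4}\Phi(2^{-3/4}t)]}{(1-2^{-1/4})\,\beta(0)} .
\end{equation}
This function extends continuously to $F(0)=B/\beta(0)$, and it decays faster
than any power by Eq.~(\ref{cutoff}). It suffices to check Eq.~(\ref{main})
along sequences where $d/N^{3/4}$ tends to zero, to a positive number, or to
infinity. In view of Eq.~(\ref{dict}), these cases follow from
Eqs.~(\ref{mix}), (\ref{Phi}) and (\ref{cutoff}), respectively. This completes
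the proof of Eq.~(\ref{main}).

For self-averaging we adapt the second-moment comparison of Ref.~\cite{GPS}. For
a ring $\omega$, put
\[
U(x)=\mathbf 1[x\mbox{ is marked}]-(q/q_*)\,\mathbf 1[e_0+x\in\omega].
\]
Let $f\ge0$ be a Lipschitz function of $\mathrm{diam}(\omega)/N$, equal to one
on $[1,2]$ and to zero outside $[1/2,3]$. Then
\[
Z_N\Big\langle\Big(\sum_xU(x)\Big)^2\Big\rangle
\le\sum_{|x|\le4N}\mathbb E\sum_\omega f\,U(0)U(x),
\]
where $\omega$ runs over the interfaces.

Consider first $|x|>10r_4$. When $\Theta$ exists, its exterior determines
$U(x)$, and determines $f$ up to $O(1/M)$. By Eq.~(\ref{qtheta}) and its analog
for $q_*$, the mean of $fU(0)$ given that the inner arc reaches $r_2$ is
$O(M^{-\kappa}s^{-1}r_2^{-1/4})$. The remaining requirements concern three
disjoint regions. Two legs from $r_2$ to $|x|/3$ cost $C(r_2/|x|)^{1/4}$. The
factor $|U(x)|$ costs $Cs^{-1}|x|^{-1/4}$, by Eq.~(\ref{local}) and (i) around
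$x$. Two legs beyond $2|x|$ cost $C(|x|/N)^{1/4}$. The term is thus at most
\[
CM^{-\kappa}s^{-2}|x|^{-1/4}N^{-1/4}.
\]
Configurations with four or more arrivals obey the same bound, through their
extra factor $1/M$.

The terms with $|x|\le10r_4$ sum, by translation invariance, to at most
$Cs^{-2}$ times the mean of $\sum_\omega f\,(\sum_{|x|\le20r_4}|U(x)|)^2$. A
marked hexagon has four legs to distance $s/M$, and an edge of the ring has two
to distance $s$. Equation~(\ref{second}) and the two outer legs bound this mean
by $C_Ms^{3/2}(s/N)^{1/4}$. Adding both parts and dividing by $Z_N$,
\[
\Big\langle\Big(\sum_xU(x)\Big)^2\Big\rangle
\le\big[CM^{-\kappa}+C_M(s/N)^{7/4}\big]\frac{N^{7/2}}{s^2}.
\]
Let $N/s\to\infty$ and then $M\to\infty$. Up to a mean error $o(N^{7/4}/s)$, we
find that $n_d$ is a nonrandom multiple of the number of steps that are
translates of $e_0$. The same is true of $n_0$, with $s=1$. Since
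$\langle n_d\rangle$ is of order $N^{7/4}/s$ by Eqs.~(\ref{dict}),
(\ref{upper}), (\ref{lower}) and (\ref{mix}), Eq.~(\ref{self}) follows.

In three dimensions we use the simple random walk $S$ on the cubic lattice, the
usual description of the $\theta$-point up to logarithmic corrections. A contact
is now a pair $i<j$ with $S_i=S_j$, and $(i,j)$ is joined to $(k,l)$ if
$i<k<j<l$. Let $\mathcal N(d)$ be the mean number of contacts per monomer with
$D\ge d$. For the infinite chain we claim that
\begin{equation}
\label{ideal}
\mathcal N(d)\sim\frac{27}{\pi^2\,d}.
\end{equation}

A loop of even span $m$ closes with probability $p_m\sim2(3/2\pi m)^{3/2}$, and
the Green function is $g(x)\sim3/(2\pi|x|)$ \cite{LL}. Given the contact, the
loop is a bridge $b_0=0,b_1,\dots,b_m=0$. The degree $D_m$ counts the
intersections of $b_1,\dots,b_{m-1}$ with two independent walks from the origin.
The local limit theorem gives
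\begin{align*}
\frac{\mathbb ED_m}{\sqrt m}
&\sim\frac2{\sqrt m}\sum_k\mathbb E\,g(b_k)\\
&\to\frac3\pi\sqrt{\frac6\pi}\int_0^1\frac{dv}{\sqrt{v(1-v)}}
=3\sqrt{\frac6\pi}.
\end{align*}
It also bounds $\mathbb E\,g(b_k-b_{k'})^2$ by $C/(1+n)$, where $n$ is the
cyclic distance between $k$ and $k'$. By the Cauchy--Schwarz inequality,
\[
\mathbb ED_m^2\le8\sum_{k,k'}\mathbb E[g(b_k)g(b_{k'}-b_k)]\le Cm .
\]

For independent free walks of length $O(m)$, the number of intersections divided
by $\sqrt m$ converges, jointly with the rescaled walks, to a multiple of the
Brownian intersection local time \cite{LeGall}. This transfers to the first
$(1-\epsilon)m$ steps of the bridge, whose density relative to the free walk is
bounded and converges. The rest of the bridge, and the two walks after time
$m/\epsilon$, contribute $O(\sqrt{\epsilon m})$ to the mean. Hence $D_m/\sqrt m$
converges in law to a variable $X$ with mean $3\sqrt{6/\pi}$. Now write $m=td^2$
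in $\mathcal N(d)=\sum_mp_m\mathbb P(D_m\ge d)$. The second-moment bound
supplies the dominating function $Ct^{-3/2}\min(1,t)$, so
\[
d\,\mathcal N(d)\to\Big(\frac3{2\pi}\Big)^{3/2}
\int_0^\infty\mathbb P(X\ge t^{-1/2})\,\frac{dt}{t^{3/2}} .
\]
The integral equals $2\,\mathbb EX$, which gives Eq.~(\ref{ideal}).

Inside a three-dimensional globule the interactions are screened, and the chain
is commonly modeled as an ideal one at positive density \cite{Halverson}. We
take a walk of $L=\lfloor uK^3\rfloor$ steps on a torus of odd side $K$, with
$u>0$ fixed. Let $\mathcal N(d)$ denote either the upper or the lower limit as
$K\to\infty$. We claim that, as $d\to\infty$,
\begin{equation}
\label{globule}
\mathcal N(d)-\frac u2\sim2\Big(\frac3{2\pi}\Big)^{3/2}\sqrt{\frac ud}.
\end{equation}

The Gaussian and spectral gap estimates for the transition probabilities
$\tilde p_t$ on the torus give $\tilde p_t(0)\le C(t^{-3/2}+K^{-3})$ and
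\[
\sum_t|\tilde p_t(x)-K^{-3}|\le\frac C{1+|x|}.
\]
They also give $K^3\tilde p_t(x)\to1$ uniformly for $t\ge K^{9/4}$. Spans
$m\ge K^{5/2}$ thus provide $u/2$ contacts per monomer in the limit. Spans
between $m_0$ and $K^{5/2}$ provide $O(m_0^{-1/2})$, and are discarded by
letting $m_0\to\infty$ at fixed $d$. Bounded spans have the weights $p_m$ of the
free walk.

Given a loop, let $V$ count its intersections with one of the two remaining
pieces of the chain, of length $t$. Then
\[
\mathbb EV^2\le2\sum_{k,k'}\ \sum_{1\le a\le a'\le t}
\tilde p_a(b_k)\,\tilde p_{a'-a}(b_{k'}-b_k).
\]
Separating the constant $K^{-3}$ from each factor, here and in $\mathbb EV$, we
bound the mean square of $V-t(m-1)/K^3$ by
\[
C\sum_{k,k'}\Big[\frac1{1+|b_k|}+\frac1{1+|b_k-b_{k'}|}\Big].
\]
The average of this sum over loops is $o(m^2)$ in both surviving ranges. For
$m\ge K^{5/2}$ most displacements are nearly uniform on the torus, and for
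bounded spans the average is $O(m^{3/2})$. Hence $D=m[(L-m)/K^3+o(1)]$ in
probability. Almost all long loops therefore have degree of order $L$, and they
give the term $u/2$. Short loops have $D/m\to u$ as $m$ grows. Since
$\mathbb ED\le Cm$, spans below $\epsilon d$ contribute only
$O(\sqrt{\epsilon/d})$. The short loops thus give $[1+o(1)]\sum_{m>d/u}p_m$,
which is Eq.~(\ref{globule}).

Reading a cumulative tail $d^{1-\gamma}$ as the degree exponent $\gamma$, we can
compare the three results with the formula of Ref.~\cite{KS}:
\begin{center}
\begin{tabular}{l|c|c|c}
Model & $c$ & $1/(2-c)$ & proved $\gamma$\\\hline
2D $\theta$ ring & $11/7$ & $7/3$ & $7/3$\\
3D ideal chain & $3/2$ & $2$ & $2$\\
3D ideal globule & $3/2$ & $2$ & $3/2$
\end{tabular}
\end{center}
The formula misses the last entry because the contact probability in a globule
levels off at large spans. Remote parts of the chain then touch a loop along its
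whole length, so its degree grows like $m$ instead of $m^{2-c}$.

To summarize, the contacts of the planar $\theta$-polymer form a scale-free
network with $\gamma=7/3$ and a cut-off at $L^{3/7}$, with all their
correlations included. The results have definite limits. They concern cumulative
distributions, and a pointwise law would need a local limit theorem. The planar
ensemble prescribes the diameter of the ring and lets its length fluctuate. The
three-dimensional results are for ideal chains, and we have not reconsidered the
planar collapsed phase.

The proof also yields a continuum version of the IG near its cut-off, namely the
crossing relation on chords weighted by $\lambda$. This object is determined by
the scaling limit of percolation. It is a natural starting point for computing
$F$, and for studying the clustering and degree correlations of the hubs.

\end{document}
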